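\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bC{\mathbb C}
\def\bR{\mathbb R}
\def\bZ{\mathbb Z}
\def\bcp{\mathbb{CP}}
\def\mS{\mathcal S}
\def\mE{\mathcal E}
\def\mD{\mathcal D}
\def\mB{\mathcal B}
\def\bi{\mathbf i}
\def\eps{\varepsilon}
\def\Lt{\Lambda_{\mathrm{tor}}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The largest first eigenvalue in a toric K\"ahler class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the supremum $\Lambda$ of the first eigenvalue of the Laplacian over any K\"ahler class of any compact toric manifold, up to a factor of two. We prove that $(1+\frac1{17n})h\le\Lambda\le 2h$, where $n$ is the complex dimension and $h$ is computed from the projections of the moment polytope along lattice vectors. The constant $2$ is optimal in every dimension, and the other constant cannot be raised above $1+\frac1n$. For integral polytopes other than simplices, we lower the bound of Legendre and Sena-Dias from more than $2n$ to $n+2$, with equality only for a product of two Fubini--Study metrics of the same dimension. We also compute $\Lambda$ for every K\"ahler class on the Hirzebruch surfaces $\mathbb F_k$, $k\geq2$, and show that no smooth metric attains it.
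\end{abstract}
\maketitle

\section{Introduction}

A compact symplectic toric manifold $(M^{2n},\omega)$ is encoded by its moment polytope $P\subset\bR^n$, and its toric K\"ahler metrics are encoded by convex functions on $P$ (see \cite{Ab,Gu}). Every invariant of the K\"ahler class $[\omega]$ is therefore a function of $P$, which one may try to express through convex geometry. The invariant studied here is the largest possible value of $\lambda_1$, the first non-zero eigenvalue of the Laplacian.

Hersch \cite{He} proved that the round metric maximizes $\lambda_1$ among metrics of given area on $S^2$. In higher dimension, $\lambda_1$ was bounded on a K\"ahler class by Li--Yau \cite{LY}, using meromorphic functions, and by Bourguignon--Li--Yau \cite{BLY}, using immersions into projective space. Extensions of this method give the exact supremum in the K\"ahler--Einstein class of a Hermitian symmetric space of compact type \cite{AGL,BG}. Critical metrics were studied by Apostolov--Jakobson--Kokarev \cite{AJK}, and higher eigenvalues were bounded by Kokarev \cite{Ko} and Yuan \cite{Yu}. For toric K\"ahler metrics, Legendre and Sena-Dias \cite{LS} proved that
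\begin{equation}\label{LSbound}
\lambda_1\le \frac{2nk(N_k+1)}{N_k},\qquad N_k+1=\sharp(P\cap\bZ^n/k),
\end{equation}
for integers $k\ge k_0(P)$, where $k_0(P)=1$ if $P$ is integral. They showed that for $P$ integral and $k=1$ only the Fubini--Study metric gives equality, and they asked for the best bound for a given polytope.

We answer this question up to a factor of two. Let $\Lambda(P)$ be the supremum of $\lambda_1$ over all K\"ahler metrics in the class $[\omega]$ on the toric variety $M$, and let $\Lt(P)$ be the supremum over the toric ones. Write $|P|$ for the volume of $P$ and $P|m^\perp$ for its orthogonal projection along a vector $m$. Set
$$
\|m\|_P=\frac{2\,|m|\,\vol_{n-1}(P|m^\perp)}{|P|},\qquad h(P)=\min_{m\in\bZ^n\setminus\{0\}}\|m\|_P .
$$
Thus $2/\|m\|_P$ is the mean length, in units of $m$, of the chords of $P$ parallel to $m$.

\begin{theorem}\label{main}
For every Delzant polytope $P\subset\bR^n$,
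$$
\Big(1+\frac1{17n}\Big)h(P)\le\Lt(P)\le\Lambda(P)\le 2h(P).
$$
The unit cube has $\Lt=\Lambda=2h$, and the unit simplex has $\Lt=\Lambda=(1+\frac1n)h$.
\end{theorem}

In particular $h<\Lambda\le2h$, and these are the best constants that do not depend on the dimension. The upper bound is the inequality of Li--Yau applied to a monomial. It is strictly smaller than \eqref{LSbound} whenever $M\neq\bcp^n$, see Remark \ref{compare}. The main point is the lower bound, which shows that no other method can gain more than a factor of two on any polytope. To our knowledge no such converse was known.

Our second result gives the optimal replacement for the term $2n$ in \eqref{LSbound} when $n$ is even. An edge $[x,x+tm]$ of $P$, with $m\in\bZ^n$ primitive and $t>0$, has \emph{lattice length} $t$. We normalize the Fubini--Study form by $\omega_{FS}=\bi\partial\bar\partial\log|Z|^2$, so that $\bcp^n$ has the unit simplex as its polytope and $\lambda_1=2(n+1)$.

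\begin{theorem}\label{gap}
Assume that $M\ne\bcp^n$ and that every edge of $P$ has lattice length at least $1$, as is the case when $P$ is integral. Then every K\"ahler metric $g$ in $[\omega]$ satisfies
$$
\lambda_1(g)\le n+2 .
$$
Equality holds if and only if $n=2k$ and $(M,g)$ is holomorphically isometric to the product of two copies of $(\bcp^k,\omega_{FS})$.
\end{theorem}

The condition on the edges is only a normalization. After rescaling, it gives $\lambda_1\le(n+2)/\tau$ when the shortest edge has lattice length $\tau$.

The upper bound of Theorem \ref{main} is also exact on manifolds that are not products. A K\"ahler class on the Hirzebruch surface $\mathbb F_k$, $k\ge1$, is determined by the areas $2\pi p<2\pi q$ of the sections of self-intersection $-k$ and $k$.

\begin{theorem}\label{hirz}
Assume that $k\geq2$, or that $k=1$ and $q\le2p$. Then
$$
\Lt=\Lambda=\frac8{p+q},
$$
and no smooth K\"ahler metric in the class attains this value.
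\end{theorem}

Theorem \ref{main} also determines, up to a factor of four, the best bound in terms of the volume $\vol(M)=(2\pi)^n|P|$ alone.

\begin{corollary}\label{volume}
Let $K_n$ be the supremum of $\Lambda(P)|P|^{1/n}$ over all Delzant polytopes in $\bR^n$. Then
$$
\frac n2\le 2n\binom{2n}{n}^{-1/n}\le K_n\le 8n\binom{2n}{n}^{-1/n}\le 4n .
$$
\end{corollary}

For $\bcp^n$ this quantity is $2(n+1)/(n!)^{1/n}$, which is bounded. So in high dimension the Fubini--Study metric is far from maximal among toric K\"ahler manifolds of the same volume.

Some questions remain open. We have no exact formula for $\Lambda(P)$ in general, and we do not know whether $17$ can be replaced by $1$ in Theorem \ref{main}. For odd $n\geq3$, we only know that the best constant in Theorem \ref{gap} lies between $n+1$, the value on $\bcp^{(n-1)/2}\times\bcp^{(n+1)/2}$, and $n+2$.

Section \ref{background} fixes notation. In Section \ref{lower} we construct toric metrics with large first eigenvalue. They degenerate to a graph whose vertices are the facets of $P$, and the Brunn--Minkowski inequality controls the spectrum of the limit. Section \ref{upper} contains the upper bounds and the equality cases, and completes the proofs.

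\section{Background}\label{background}

\subsection{Toric K\"ahler metrics}
We refer to \cite{Ab,Gu} for the facts recalled here. The torus is $T=\bR^n/2\pi\bZ^n$ and
$$
P=\{x\in\bR^n: L_i(x)=\nu_i\cdot x+c_i\ge0,\ i=1,\dots,d\},
$$
where $\nu_i\in\bZ^n$ is the primitive inward normal to the facet $F_i$. The polytope is \emph{Delzant}: the normals at each vertex form a basis of $\bZ^n$. It is a simplex exactly when $M=\bcp^n$. We write $d\varpi=dx/|P|$, and $d\sigma$ for the Euclidean measure on $F_i$ divided by $|\nu_i|$.

The preimage of $F_i$ is a divisor $D_i$ of volume $(2\pi)^{n-1}\sigma(F_i)$, fixed pointwise by the circle generated by $\nu_i$. The complement of these divisors is $\mathring M\simeq\mathring P\times T$. Since they have real codimension two, and hence zero capacity, a bounded smooth function on $\mathring M$ with finite Dirichlet energy belongs to $H^1(M)$.

Let $u_o=\frac12\sum L_i\log L_i$ and $G_o=\Hess u_o$. Let $\mS(P)$ be the set of functions $u$ such that $u-u_o$ is smooth on $P$ and the restriction of $u$ to the relative interior of each face, including $P$, has positive definite Hessian. The toric K\"ahler metrics are
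$$
g_u=\sum_{i,j}G_{ij}\,dx_i\,dx_j+H_{ij}\,d\theta_i\,d\theta_j,\qquad G=\Hess u,\quad H=G^{-1},\quad u\in\mS(P).
$$
Their complex structures differ by diffeomorphisms isotopic to the identity, so $\Lt(P)\le\Lambda(P)$. For a real function $f$ on $\mathring P$ and a vector $e$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
(\partial_ef)^2\le G(e,e)H(df,df),\qquad |\partial_e(f^2)|\le H(df,df)+G(e,e)f^2 .
\end{equation}
As in \cite{SD}, the energy of $f(x)e^{\bi m\cdot\theta}$, divided by $\vol(M)$, is
$$
\mE_m(f)=\int_P\big(H(df,df)+G(m,m)f^2\big)\,d\varpi .
$$

\begin{lemma}\label{weight}
For each $u\in\mS(P)$ there are $m\in\bZ^n$ and a bounded real function $f\in C^\infty(\mathring P)$ such that
\begin{itemize}
\item[(i)] $\int_Pf^2d\varpi=1$ and $\mE_m(f)\le\lambda_1(g_u)$;
\item[(ii)] $f$ tends to $0$ at each facet with $\nu_i\cdot m\ne0$, and $\int_Pf\,d\varpi=0$ if $m=0$;
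\item[(iii)] $2|m|\le\lambda_1(g_u)\diam P$.
\end{itemize}
\end{lemma}

\begin{proof}
The complexified first eigenspace is a representation of $T$, so it contains a non-zero function $F(x)e^{\bi m\cdot\theta}$. This function vanishes on $D_i$ if $\nu_i\cdot m\neq0$. A multiple of the real or the imaginary part of $F$ satisfies (i) and (ii).

If $m\ne0$, then $f$ tends to $0$ at both ends of each chord $t\mapsto x+tm$ through $\mathring P$. The parameter $t$ ranges over an interval of length at most $\diam P/|m|$, so
$$
\int|\partial_m(f^2)|\,dt\ge2\max f^2\ge\frac{2|m|}{\diam P}\int f^2\,dt
$$
on each chord. Together with \eqref{CS} this gives (iii).
\end{proof}

\subsection{The degree of a set}
Put $\sigma_i=\sigma(F_i)/|P|$. For a non-empty compact set $Q\subset\bR^n$, define
$$
\deg Q=\sum_{i=1}^d\sigma_i\max_{a\in Q}(-\nu_i\cdot a).
$$
The divergence theorem gives $\sum\sigma_i\nu_i=0$ and $\sum\sigma_ic_i=n$. Hence $\deg$ is translation invariant and $\deg P=n$. It is also monotone under inclusion and additive under Minkowski sums. The facets of $P$ cover $P|m^\perp$ twice, so
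\begin{equation}\label{norm}
\|m\|_P=\sum_{i=1}^d\sigma_i|\nu_i\cdot m|=2\deg\{0,m\}.
\end{equation}
In particular $\|\cdot\|_P$ is a norm.

\section{Maximizing $\lambda_1$}\label{lower}

In this section we prove the lower bounds in Theorems \ref{main} and \ref{hirz}. We write $h=h(P)$. If $n=1$ the round metric has $\lambda_1=2h$, so we assume $n\ge2$.

\subsection{Degenerating potentials}
For $\eps>0$ let
\begin{equation}\label{layer}
\beta_\eps=\frac12\sum_{i=1}^d\big(L_i\log L_i-(L_i+\eps)\log(L_i+\eps)\big).
\end{equation}
Its Hessian is $\frac12\sum\frac{\eps}{L_i(L_i+\eps)}\nu_i\otimes\nu_i$. Thus $\beta_\eps\in\mS(P)$, $\Hess\beta_\eps\le G_o$, and $\Hess\beta_\eps\to0$ locally uniformly on $\mathring P$ as $\eps\to0$. This is a variant of the families used in \cite{AF,LS} to make the first \emph{invariant} eigenvalue large. We shall add a convex function to $\beta_\eps$ and keep track of all weights $m$. The next lemma ensures that no mass is lost in the limit.

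\begin{lemma}\label{compact}
Let $u_j\in\mS(P)$ satisfy $\Hess u_j\le G_o+\Hess v_j$, where the $v_j$ are smooth convex functions with uniformly bounded gradients. Let $f_j\in C^\infty(\mathring P)$, and assume that $\int_P(f_j^2+H^{u_j}(df_j,df_j))\,d\varpi$ is bounded. Then a subsequence of $(f_j)$ converges in $L^2(P)$.
\end{lemma}

\begin{proof}
We drop the index $j$, on which the constants $C$ do not depend. Fix a closed ball $B\subset\mathring P$. For $x\in\mathring P$ and $y\in B$ put $x_t=x+t(y-x)$. Since $L_i(x_t)\ge tL_i(y)$, we have $G_o(y-x,y-x)\le C/t$ at $x_t$. The integral of $\Hess v(y-x,y-x)$ along the segment is at most $C$. Hence, for $0<\tau\le\frac12$,
$$
\int_0^\tau t^{1/2}\,G_{x_t}(y-x,y-x)\,dt\le C\tau^{1/2}.
$$
By \eqref{CS} and the Cauchy--Schwarz inequality,
$$
|f(x_\tau)-f(x)|^2\le C\tau^{1/2}\int_0^\tau t^{-1/2}H(df,df)(x_t)\,dt .
$$
The map $x\mapsto x_t$ sends $P$ injectively into $P$ with Jacobian at least $2^{-n}$. Integrating in $x$ and averaging in $y$, we get $\|f-A_\tau f\|_{L^2}^2\le C\tau$, where $A_\tau f(x)$ is the mean of $f(x_\tau)$ over $y\in B$. The operator $A_\tau$ has a bounded integral kernel, so it is compact on $L^2(P)$. The sequence is therefore totally bounded.
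\end{proof}

\subsection{The graph of facets}
Translate $P$ so that its barycenter is the origin, and put $\xi_i=-\nu_i/c_i$. Then $P=\{\gamma\le1\}$, where $\gamma(x)=\max_i\xi_i\cdot x$. Let $C_i$ be the convex hull of $0$ and $F_i$. It is the part of $P$ on which $\gamma=\xi_i\cdot x$.

Let $\Gamma$ be the metric graph with vertices $1,\dots,d$ and with an edge $ij$ of length $1$ whenever $F_i\cap F_j$ has dimension $n-2$. We give its vertices and edges the weights
$$
\mu_i=\frac{|C_i|}{|P|}=\frac{c_i\sigma_i}n,\qquad w_{ij}=\frac{\vol_{n-1}(C_i\cap C_j)}{|\xi_i-\xi_j|\,|P|}.
$$
Sums over $ij$ count each edge once. Let $H^1(\Gamma)$ be the space of continuous real functions on $\Gamma$ that are $H^1$ on each edge, and write $\varphi_i$ for the value of $\varphi$ at the vertex $i$. Set
$$
\langle\varphi\rangle=\sum_i\mu_i\varphi_i,\qquad \mD(\varphi,\psi)=\sum_{ij}w_{ij}\int_{ij}\varphi'\psi',
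$$
$$
\mB(\varphi,\psi)=\mD(\varphi,\psi)-n\big(\langle\varphi\psi\rangle-\langle\varphi\rangle\langle\psi\rangle\big).
$$
Given $m\in\bR^n$, let $\ell$ be the function that is affine on each edge and has $\ell_i=\xi_i\cdot m$.

Parts (a) and (b) of the next lemma are known. They are the polyhedral case of Hilbert's spectral form of the Brunn--Minkowski inequality; see Izmestiev \cite{Iz} and Hu--Ivaki \cite{HI}, and Shenfeld--van Handel \cite{SvH} for a related metric graph. We include the proofs in our normalization.

\begin{lemma}\label{BM}
For all $\varphi\in H^1(\Gamma)$,
\begin{itemize}
\item[(a)] $\sum_jw_{ij}(\ell_i-\ell_j)=n\mu_i\ell_i$ for each $i$;
\item[(b)] $\mB(\varphi,\varphi)\ge0$;
\item[(c)] $n\langle|\ell|\rangle=\|m\|_P$ and $|\ell|\le\|m\|_P$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The outward unit normal of $C_i$ integrates to zero over $\partial C_i$. This reads $n\mu_i\xi_i+\sum_jw_{ij}(\xi_j-\xi_i)=0$.

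(b) Let $V(t)$ be the volume of $\{x:\xi_i\cdot x\le t_i \text{ for all } i\}$ divided by $|P|$. Since $P$ is simple, $V$ is a homogeneous polynomial of degree $n$ near $t=(1,\dots,1)$, see \cite[\S5.1]{Sch}. At that point $\partial_iV=n\mu_i$. For $i\neq j$, the derivative $\partial_i\partial_jV$ vanishes unless $ij$ is an edge, in which case
$$
\partial_i\partial_jV=\frac{\vol_{n-2}(F_i\cap F_j)}{|\xi_i\wedge\xi_j|\,|P|}=(n-1)w_{ij}.
$$
The last equality holds because $C_i\cap C_j$ is a cone over $F_i\cap F_j$ of height $|\xi_i-\xi_j|/|\xi_i\wedge\xi_j|$. Euler's identity gives $\sum_j\partial_i\partial_jV=(n-1)n\mu_i$. Hence, for $a\in\bR^d$,
$$
\Hess V(a,a)=(n-1)\Big(n\langle a^2\rangle-\sum_{ij}w_{ij}(a_i-a_j)^2\Big).
$$
By the Brunn--Minkowski inequality $V^{1/n}$ is concave, so $\Hess V(a,a)\le(n-1)n\langle a\rangle^2$. Take $a_i=\varphi_i$ and use $\int_{ij}\varphi'^2\ge(\varphi_i-\varphi_j)^2$.

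(c) The equality is \eqref{norm}. For the inequality assume $m\ne0$, and for $z\in P|m^\perp$ let $\tau(z)$ be the length of $\{t:z+tm\in P\}$. On this interval $L_i$ is non-negative with slope $\nu_i\cdot m$, so its integral is at least $|\nu_i\cdot m|\tau^2/2$. The barycenter is $0$ and $\int\tau\,|m|\,dz=|P|$, so the Cauchy--Schwarz inequality gives
$$
c_i|P|=\int_PL_i\,dx\ge\frac{|\nu_i\cdot m|}2\int\tau^2\,|m|\,dz\ge\frac{|\nu_i\cdot m|\,|P|}{\|m\|_P}.
$$
Thus $|\ell_i|\le\|m\|_P$.
\end{proof}

Put $r=1/(8h)$. The limit of the energy $\mE_m$ will be bounded below by
$$
E_m(\varphi)=\sum_{ij}w_{ij}\int_{ij}\Big(\frac{\varphi'^2}r+r\,\ell'^2\varphi^2\Big)+n\langle|\ell|\varphi^2\rangle .
$$
The following estimate is the key step.

\begin{proposition}\label{graph}
Let $m\in\bZ^n$ and $\varphi\in H^1(\Gamma)$, with $\langle\varphi\rangle=0$ if $m=0$. Then
$$
E_m(\varphi)\ge\Big(1+\frac1{17n}\Big)h\,\langle\varphi^2\rangle .
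$$
\end{proposition}

\begin{proof}
If $m=0$, Lemma \ref{BM}(b) gives $E_0(\varphi)\ge8nh\langle\varphi^2\rangle$. Otherwise $\|m\|_P\ge h$. Multiplying $m$ by a number in $(0,1]$ does not increase $E_m$, so we may assume that $m\in\bR^n$ and $\|m\|_P=h$.

Consider the linear functional
$$
\rho(\psi)=n\langle|\ell|\psi\rangle-\mD(|\ell|,\psi).
$$
Integrating by parts on each edge shows that $\rho$ is a sum of point masses. If $\ell_i\ell_j<0$, there is a mass $2w_{ij}|\ell_i-\ell_j|$ at the zero of $\ell$ on the edge $ij$. At a vertex with $\ell_i=0$ the mass is $\sum_jw_{ij}|\ell_j|$. At a vertex with $\ell_i\neq0$ it is
$$
\operatorname{sign}(\ell_i)\Big(n\mu_i\ell_i+\sum_jw_{ij}(\ell_j-\ell_i)\Big),
$$
which vanishes by Lemma \ref{BM}(a). So $\rho$ is a positive measure supported on $\{\ell=0\}$, of total mass $\rho(1)=h$.

Make the ground state substitution $\psi=e^{r|\ell|}\varphi$, and let $\psi_*=\rho(\psi)/h$. On each edge,
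$$
\frac1re^{-2r|\ell|}\psi'^2=\frac{\varphi'^2}r+r\ell'^2\varphi^2+|\ell|'(\varphi^2)'.
$$
We have $\psi=\varphi$ on the support of $\rho$, and $2r|\ell|\le\frac14$ by Lemma \ref{BM}(c). Therefore
\begin{equation}\label{ground}
E_m(\varphi)=\frac1r\sum_{ij}w_{ij}\int_{ij}e^{-2r|\ell|}\psi'^2+\rho(\psi^2)\ge 8he^{-1/4}\,\mD(\psi,\psi)+h\psi_*^2 .
\end{equation}

By the definitions, $\mB(|\ell|,\chi)=h\langle\chi\rangle-\rho(\chi)$ for every $\chi\in H^1(\Gamma)$. In particular
$$
\mB(|\ell|,\psi)=h(\langle\psi\rangle-\psi_*),\qquad \mB(|\ell|,|\ell|)=h^2/n .
$$
The form $\mB$ is positive semidefinite, so the Cauchy--Schwarz inequality gives $\mB(\psi,\psi)\ge n(\langle\psi\rangle-\psi_*)^2$. Equivalently,
\begin{equation}\label{poincare}
\mD(\psi,\psi)\ge nX^2,\qquad\text{where } X=\langle(\psi-\psi_*)^2\rangle^{1/2}.
\end{equation}

By convexity $e^{-2r|\ell|}\le1-(1-e^{-1/4})|\ell|/h$, so $\langle e^{-2r|\ell|}\rangle\le1-(1-e^{-1/4})/n$. The triangle inequality gives $\langle\varphi^2\rangle^{1/2}\le X+|\psi_*|\langle e^{-2r|\ell|}\rangle^{1/2}$. Hence
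$$
\langle\varphi^2\rangle\le\big(8ne^{-1/4}X^2+\psi_*^2\big)\Big(\frac{e^{1/4}}{8n}+1-\frac{1-e^{-1/4}}n\Big).
$$
The first factor is at most $E_m(\varphi)/h$ by \eqref{ground} and \eqref{poincare}. The second is at most $1-\frac1{17n}$, because $1-e^{-1/4}-\frac18e^{1/4}>0.06>\frac1{17}$.
\end{proof}

\subsection{Passing to the limit}
Let $v_\eps$ be the convolution of $r\gamma$ with a non-negative mollifier supported in the ball of radius $\eps$. These functions are smooth and convex, with uniformly bounded gradients. Set
$$
u_\eps=v_\eps+\beta_\eps\in\mS(P).
$$

\begin{proposition}\label{limit}
$\displaystyle\liminf_{\eps\to0}\lambda_1(g_{u_\eps})\ge\Big(1+\frac1{17n}\Big)h$.
\end{proposition}

\begin{proof}
Suppose that $\lambda_1(g_{u_\eps})\to\lambda<\infty$ along a sequence $\eps\to0$. Take $m_\eps$ and $f_\eps$ from Lemma \ref{weight}. By part (iii) of that lemma and by Lemma \ref{compact}, we may assume that $m_\eps=m$ is constant and that $f_\eps\to f$ in $L^2(P)$.

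On a compact subset of the interior of $C_i$ we have $dv_\eps=r\xi_i$ for small $\eps$, so $G=\Hess u_\eps$ tends to $0$ uniformly there. The energy is bounded, so $df_\eps\to0$ in $L^2$ on this subset. Thus $f$ equals a constant $a_i$ on $C_i$, and $f_\eps\to a_i$ in $H^1_{\mathrm{loc}}(\mathring C_i)$. By the trace theorem, $f_\eps\to a_i$ in $L^2$ on each compact piece of a hyperplane inside $\mathring C_i$. Moreover $\sum\mu_ia_i^2=1$, and $\sum\mu_ia_i=0$ if $m=0$.

Choose compact sets $K_{ij}$ and $K_i$ in the relative interiors of the walls $C_i\cap C_j$ and of the facets $F_i$. We estimate the energy in tubes over these sets, of a fixed width $\eta$ small enough for the tubes to be disjoint.

\emph{Walls.} Put $\kappa=\ell_j-\ell_i$. Choose a vector $e$ with $(\xi_j-\xi_i)\cdot e=1$, taking $e=m/\kappa$ if $\kappa\neq0$. In either case $G(m,m)\ge\kappa^2G(e,e)$. The tube is $\{z+te: z\in K_{ij},\,|t|\le\eta\}$. For small $\eta$ it lies in $\mathring P$ and its ends lie in $\mathring C_i$ and $\mathring C_j$. On it, $d\varpi=dz\,dt/(|\xi_i-\xi_j||P|)$. Along each segment,
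$$
R_\eps(z):=\int_{-\eta}^\eta G(e,e)\,dt\longrightarrow r(\xi_j-\xi_i)\cdot e=r .
$$
Let $I(R,a,b)$ be the minimum of $\int_0^1(\varphi'^2/R+R\kappa^2\varphi^2)$ over functions with $\varphi(0)=a$ and $\varphi(1)=b$. It is continuous in $(R,a,b)$ for $R>0$. Using \eqref{CS} and the change of variable $ds=G(e,e)\,dt/R_\eps(z)$, we find
$$
\int_{-\eta}^\eta\big(H(df_\eps,df_\eps)+G(m,m)f_\eps^2\big)\,dt\ge I\big(R_\eps(z),f_\eps(z-\eta e),f_\eps(z+\eta e)\big).
$$
Pass to a subsequence along which the traces converge almost everywhere. By Fatou's lemma, the lower limit of the energy in the tube is at least
$$
\frac{\vol_{n-1}(K_{ij})}{|\xi_i-\xi_j|\,|P|}\,I(r,a_i,a_j).
$$

\emph{Facets.} Assume $\nu_i\cdot m\ne0$, and let $e=\pm m$ point into $P$. The tube is $\{z+te:z\in K_i,\,0<t\le\eta\}$, and it lies in $\mathring C_i$ for small $\eta$. On it, $d\varpi=|\nu_i\cdot m|\,d\sigma\,dt/|P|$. Since $f_\eps$ tends to $0$ at $F_i$, \eqref{CS} shows that the energy in the tube is at least
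$$
\frac{|\nu_i\cdot m|}{|P|}\int_{K_i}f_\eps(z+\eta e)^2\,d\sigma\longrightarrow\frac{\sigma(K_i)}{|P|}\,|\nu_i\cdot m|\,a_i^2 .
$$

Add these estimates and let the compact sets exhaust the walls and facets. Since $\sigma_i|\nu_i\cdot m|=n\mu_i|\ell_i|$, we obtain $\lambda\ge E_m(\varphi)$, where $\varphi$ has vertex values $a_i$ and realizes the minimum $I$ on each edge. Proposition \ref{graph} concludes the proof.
\end{proof}

\subsection{Hirzebruch surfaces}
With $p=ka$ and $q=kb$, the polytope of $\mathbb F_k$ is
$$
P=\{a\le x_2\le b,\ 0\le x_1\le kx_2\},\qquad |P|=\tfrac12(b-a)(p+q).
$$
Here we degenerate only the fibers of the ruling.

\begin{proposition}\label{hirzlower}
If $k\ge2$, or if $k=1$ and $q\le2p$, then $\Lt(P)\ge8/(p+q)$.
\end{proposition}

\begin{proof}
Use the coordinates $s=x_2\in[a,b]$ and $t=x_1/(ks)\in[0,1]$, so that $dx=ks\,dt\,ds$. Let $\phi(t)=\frac12(t\log t+(1-t)\log(1-t))$. This is the potential of the round sphere with $\lambda_1=4$. Let $\beta_\eps(s)$ be the function \eqref{layer} for the interval $[a,b]$, and take the Calabi type potential
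$$
u_\eps=ks\,\phi(t)+\beta_\eps(s),\qquad \Hess u_\eps=ks\,\phi''\,dt^2+\beta_\eps''\,ds^2 .
$$
The difference $u_\eps-u_o$ is smooth and concave on $P$, and $u_\eps$ has positive definite Hessian along each face. So $u_\eps\in\mS(P)$ and $\Hess u_\eps\le G_o$. With $\chi(t)=m_1-km_2t$ we have $|P|\,\mE_m(f)=J_1+J_2$, where
$$
J_1=\iint\Big(\frac{(\partial_tf)^2}{\phi''}+\phi''\chi^2f^2\Big)dt\,ds,\qquad J_2=\iint\Big(\frac{(\partial_sf)^2}{\beta_\eps''}+\beta_\eps''m_2^2f^2\Big)ks\,dt\,ds .
$$

As in the previous proof, suppose that $\lambda_1(g_{u_\eps})\to\lambda<\infty$, that $m$ is constant and that $f_\eps\to f$ in $L^2$. Since $J_2$ is bounded, $\partial_sf_\eps\to0$ in $L^2([0,1]\times[a+\eta,b-\eta])$ for each small $\eta>0$. Hence $f=f(t)$, and $f_\eps(\cdot,s)\to f$ in $L^2(0,1)$ for each $s\in(a,b)$. Also $\int_0^1f^2dt=1$, and $\int_0^1f\,dt=0$ if $m=0$.

If $m_2=0$, apply the Poincar\'e inequality of the round sphere to $f_\eps(t,s)e^{\bi m_1\theta}$ for each $s$. This gives $\liminf J_1\ge4(b-a)$.

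If $m_2\ne0$, the integrand of $J_1$ is at least $\operatorname{sign}(m_2)\chi\,\partial_t(f_\eps^2)$. By Lemma \ref{weight}(ii), $\chi f_\eps^2$ vanishes at $t=0$ and $t=1$. Integrating by parts gives $J_1\ge k\iint f_\eps^2\,dt\,ds$, so $\liminf J_1\ge k(b-a)$. Since $f_\eps$ vanishes at $s=a$ and $s=b$,
$$
J_2\ge\iint|\partial_s(f_\eps^2)|\,ks\,dt\,ds\ge\int_0^1\big(ka\,f_\eps(t,a+\eta)^2+k(b-\eta)f_\eps(t,b-\eta)^2\big)dt .
$$
Letting $\eps\to0$ and then $\eta\to0$ gives $\liminf J_2\ge k(a+b)$. So $\lambda|P|\ge2kb$, and $2kb\ge4(b-a)$ by hypothesis.

In both cases $\lambda\ge4(b-a)/|P|=8/(p+q)$.
\end{proof}

\section{Upper bounds on $\lambda_1$}\label{upper}

\subsection{The Bourguignon--Li--Yau bound of a set of lattice points}
Let $Q\subset\bZ^n$ have $N+1\ge2$ points. The monomials $z^a$, $a\in Q$, define a holomorphic map $\Phi_Q$ from $\mathring M\simeq(\bC^*)^n$ to $\bcp^N$. It need not be an immersion, and it need not extend to $M$. The next proposition is the argument of \cite{BLY} with base points allowed. For $N=1$ compare \cite{LY}, and for maps without base points see \cite{AGL}.

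\begin{proposition}\label{bly}
Every K\"ahler metric $g$ in $[\omega]$ satisfies
$$
\frac N{N+1}\,\lambda_1(g)\le2\deg Q .
$$
If equality holds, there is a map $\Phi$, the composite of $\Phi_Q$ with a projective transformation, such that
\begin{equation}\label{submersion}
|\Phi^*\zeta|_g^2=\frac{\lambda_1(g)}{2(N+1)}\,|\zeta|_{FS}^2
\end{equation}
at every $z\in\mathring M$ and for every $(1,0)$-covector $\zeta$ at $\Phi(z)$.
\end{proposition}

\begin{proof}
The divisor of $z^a$ is $\sum(\nu_i\cdot a)D_i$. Let $p_i=\max_{a\in Q}(-\nu_i\cdot a)$. Then the monomials are linearly independent holomorphic sections $s=(s_a)$ of $\mathcal O(\sum p_iD_i)$. Fix a Hermitian metric on this bundle, with curvature form $\Theta\in2\pi\sum p_i[D_i]$.

We balance the sections by minimization, as in \cite{Do}. Let $w\in\bC^{N+1}$ be a unit vector. Then $\max_M|w\cdot s|$ has a positive lower bound independent of $w$, and $\bi\partial\bar\partial\log|w\cdot s|^2\ge-\Theta$. So Green's formula gives $\int_M\log|w\cdot s|^2dv_g\ge-C$, uniformly in $w$. For each $B\in SL(N+1,\bC)$ there is a unit vector $w$ with $|Bs|\ge\|B\|\,|w\cdot s|$. Hence $B\mapsto\int_M\log|Bs|^2dv_g$ tends to $+\infty$ with $\|B\|$, and it has a minimum. Replace $s$ by the minimizing $Bs$, and let $\Phi=[s]$.

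Put $\Psi_{ab}=Z_a\bar Z_b/|Z|^2$. The vanishing of the first variation says that the functions
$$
f_{ab}=\Psi_{ab}\circ\Phi-\frac{\delta_{ab}}{N+1}
$$
have mean zero. As in \cite{BLY}, on $\mathring M$ we have
$$
\sum_{a,b}|f_{ab}|^2=\frac N{N+1},\qquad\sum_{a,b}|df_{ab}|_g^2=2\tr_g\Phi^*\omega_{FS}.
$$
The closed positive current $\Theta+\bi\partial\bar\partial\log|s|^2$ agrees with $\Phi^*\omega_{FS}$ on $\mathring M$. Hence
$$
\int_{\mathring M}\tr_g\Phi^*\omega_{FS}\,dv_g\le2\pi\sum_ip_i\vol(D_i)=\vol(M)\deg Q .
$$
So the $f_{ab}$ belong to $H^1(M)$, and the sum of their Rayleigh inequalities is the stated bound.

If equality holds, each $f_{ab}$ is a first eigenfunction of $g$. The functions $\Psi_{ab}-\delta_{ab}/(N+1)$ have eigenvalue $2(N+1)$ on $\bcp^N$, and both Laplacians are given by $-2\tr\bi\partial\bar\partial$. So
$$
\tr_g\Phi^*\Omega=\frac{\lambda_1(g)}{2(N+1)}\,(\tr_{FS}\Omega)\circ\Phi
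$$
for $\Omega=\bi\partial\bar\partial\Psi_{ab}$. These forms span the $(1,1)$-forms at each point of $\bcp^N$. Taking $\Omega=\bi\zeta\wedge\bar\zeta$ gives \eqref{submersion}.
\end{proof}

Suppose that each $Q_j\subset\bZ^n$ has $N_j+1\geq2$ points and that a translate of $\sum_jQ_j$ lies in $P$. Then $\sum_j\deg Q_j\le n$, so
\begin{equation}\label{sum}
\Lambda(P)\sum_j\frac{N_j}{N_j+1}\le2n .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound is Proposition \ref{limit}. Proposition \ref{bly} for $Q=\{0,m\}$, together with \eqref{norm}, gives $\Lambda(P)\le2\|m\|_P$.

For the unit cube $\|m\|_P=2\sum|m_i|$, so $h=2$, and the product of round metrics has $\lambda_1=4$. For the unit simplex $\|m\|_P=n(\sum|m_i|+|\sum m_i|)$, so $h=2n$. Applied to the set of vertices, \eqref{sum} gives $\Lambda\le2(n+1)$, and the Fubini--Study metric attains this value.
\end{proof}

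\begin{proof}[Proof of Corollary \ref{volume}]
The outer inequalities follow from $2^n\le\binom{2n}n\le4^n$. Since $K_1=4$, we assume $n\geq2$. The norm $\|\cdot\|_P$ is defined for every convex body $P$. Its unit ball $U_P$ is the polar projection body of $P$ dilated by $|P|/2$. Zhang's projection inequality \cite{Zh} therefore reads
$$
|U_P|\ge\binom{2n}n\frac{|P|}{(2n)^n},
$$
with equality for simplices. Minkowski's first theorem gives $h(P)^n|U_P|\le2^n$. With $\Lambda\le2h$ this proves the upper bound.

For the lower bound, take a simplex $S$ with $|U_S|=1$, so that $|S|^{1/n}=2n\binom{2n}n^{-1/n}$. By the Minkowski--Hlawka theorem \cite{GL}, a symmetric convex body of volume $1$ has an image under $SL(n,\bR)$ containing no non-zero integer point. Since $U_{AS}=AU_S$ for $A\in SL(n,\bR)$, we may assume $h(S)>1$. Now $S$ is a Hausdorff limit of Delzant polytopes: approximate it by a rational simplex, take a projective toric resolution \cite[Chapter 11]{CLS}, and add a small ample class. The volume and $h$ are continuous under this limit, and $\Lambda\ge h$ by Theorem \ref{main}.
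\end{proof}

\subsection{A bound for toric manifolds other than $\bcp^n$}
In this subsection all edges of $P$ have lattice length at least $1$. Our aim is to find large Minkowski sums inside $P$. We first observe that
\begin{equation}\label{level}
\text{at a vertex of $P$, each $L_i$ is either $0$ or at least $1$.}
\end{equation}
Indeed, if $L_i>0$ at a vertex, then $L_i$ decreases along some edge issuing from it. The slope is an integer and the edge has length at least $1$.

Fix a vertex and use \emph{standard coordinates} there. This means that the vertex is $0$, that $P\subset\bR_{\ge0}^n$, and that the edges at $0$ are $[0,\tau_ie_i]$, where $(e_i)$ is the standard basis of $\bZ^n$. Call the index $i$, or its edge, \emph{short} if $\tau_i<2$ and \emph{long} otherwise. The vertex $\tau_ie_i$ lies on exactly one facet not containing $0$. We divide the short indices into \emph{classes}, two of them being in the same class when this facet is the same.

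\begin{lemma}\label{classes}
\begin{itemize}
\item[(a)] The facet of a class $A$ is given by an inequality
$$
\sum_{i\in A}x_i\le\tau_A+\sum_{j\notin A}\alpha_jx_j,\qquad\alpha_j\in\bZ_{\ge0},\quad 1\le\tau_A<2 .
$$
For $i\in A$, $j\notin A$ and $0\le t\le\tau_A+\alpha_j$, we have $e_j+te_i\in P$.
\item[(b)] If no class contains both $i$ and $j$, then $e_i+e_j\in P$.
\item[(c)] If $i$ and $j$ lie in two different classes and $l$ lies in neither, then $e_i+e_j+e_l\in P$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $i\in A$. By the Delzant condition the facet is given by $x_i\le\tau_i+\sum_{j\ne i}\alpha_jx_j$ with $\alpha_j\in\bZ$. The primitive edge vectors at $\tau_ie_i$ are $-e_i$ and the $e_j+\alpha_je_i$. If $j\in A\setminus\{i\}$, then $\tau_i+\alpha_j\tau_j=0$, so $\alpha_j=-1$ and $\tau_j=\tau_i$.

Conversely, suppose $\alpha_j<0$. The other end of the edge in the direction $e_j+\alpha_je_i$ has $x_i<1$, hence $x_i=0$ by \eqref{level}. This end is therefore $\tau_je_j$. It lies on the facet, and $\tau_j\le\tau_i$, so $j\in A$.

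Finally, for $j\notin A$ the polytope contains both $e_j$ and $\tau_Ae_i+(e_j+\alpha_je_i)$, and hence the segment between them.

(b) If one of the indices is short, use (a). If both are long, $P$ contains $2e_i$ and $2e_j$, and hence their midpoint.

(c) By (b), $e_j+e_l\in P$. So it suffices to find $t\ge1$ with $e_j+e_l+te_i\in P$. Consider the vertex $y=\tau_ie_i$ and its edge vectors $e_j'=e_j+\alpha_je_i$ and $e_l'=e_l+\alpha_le_i$, where $\alpha_j,\alpha_l\ge0$. If no class at $y$ contains both, then $y+e_j'+e_l'\in P$ by (b), and we are done.

Otherwise they lie in a class $A'$ at $y$, with common length $\tau'<2$. The edge $-e_i$ is not in $A'$, because it ends on the facet $x_i=0$ and the edge $e_j'$ does not. Let $\alpha\geq0$ be the coefficient attached to $-e_i$ in the inequality of $A'$. The point $e_j+e_l$ has coordinate $1$ along both $e_j'$ and $e_l'$, and $\tau'<2$, so $\alpha\ge1$. By (a) at $y$, the points $y-e_i+2e_j'$ and $y-e_i+2e_l'$ lie in $P$. Their midpoint is
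$$
e_j+e_l+(\tau_i-1+\alpha_j+\alpha_l)e_i ,
$$
so we are done if $\alpha_j\ge1$.

Suppose $\alpha_j=0$. Then $-e_i+\alpha e_j$ is an edge vector at the vertex $y+\tau'e_j$. The other end of this edge has $x_i<1$, hence $x_i=0$, so it is $\tau_je_j$. This gives $\tau_j\ge\tau'+\alpha\ge2$, which is impossible because $j$ is short.
\end{proof}

\begin{proposition}\label{gapprop}
If $P$ is not a simplex, then $\Lambda(P)\le n+2$. The inequality is strict unless $P$ is, in standard coordinates, the product of two unit simplices of dimension $n/2$.
\end{proposition}

\begin{proof}
For a set $A$ of indices let $\Sigma_A=\{0\}\cup\{e_i:i\in A\}$. By \eqref{sum}, we have $\Lambda(P)<n+2$ as soon as $P$ contains a Minkowski sum with
\begin{equation}\label{target}
\sum_j\frac{N_j}{N_j+1}>\frac{2n}{n+2}=2\cdot\frac{n/2}{n/2+1}.
\end{equation}

Suppose first that there are two classes $A,A'$ and that the set $R$ of remaining indices is not empty. Then $n\ge3$, and $\Sigma_A+\Sigma_{A'}+\Sigma_R\subset P$ by Lemma \ref{classes}. By concavity of $N/(N+1)$, the sum in \eqref{target} is at least $\frac12+\frac12+\frac{n-2}{n-1}$. This exceeds $\frac{2n}{n+2}$.

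Suppose next that the set $B$ of long indices has at least $n/2$ elements. Then $\Sigma_B+\Sigma_{\{1,\dots,n\}}\subset P$ by Lemma \ref{classes}(b), and \eqref{target} holds.

In the remaining cases, either there is a single class and it has more than $n/2$ elements, or there are two classes covering all indices. So there is a class $A$ with $k\ge n/2$ elements, and if $k=n/2$ its complement $A^c$ is a class too. We have $k<n$ because $P$ is not a simplex. If $\alpha_j\ge1$ for some $j\notin A$, then Lemma \ref{classes}(a) gives
$$
\Sigma_A+\big(\{0\}\cup(e_j+\Sigma_A)\big)\subset P .
$$
Here $N_1=k$ and $N_2=k+1$, so \eqref{target} holds.

Assume then that all $\alpha_j$ vanish. Write $x=x_A+x_{A^c}$ for the splitting of coordinates. By Lemma \ref{classes}(a), $x_A+\Sigma_{A^c}\subset P$ for every $x\in P$. So for $x\in F_i$ and $a\in\Sigma_{A^c}$ we have $-\nu_i\cdot a\le-\nu_i\cdot x_{A^c}$. The vector field $x_{A^c}$ has divergence $n-k$, and therefore
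$$
\deg\Sigma_{A^c}\le\frac1{|P|}\sum_i\int_{F_i}(-\nu_i\cdot x_{A^c})\,d\sigma=n-k .
$$
Proposition \ref{bly} now gives $\Lambda(P)\le2(n-k+1)\le n+2$.

If $\Lambda(P)=n+2$, then $k=n/2$, and the coefficients $\alpha$ of the class $A^c$ vanish as well. So $P$ is contained in the convex hull of $\tau_A\Sigma_A+\tau_{A^c}\Sigma_{A^c}$. For $i\in A$ and $j\in A^c$, apply \eqref{level} to the facet of $A^c$. It shows that the edge leaving $\tau_Ae_i$ in the direction $e_j$ ends at $\tau_Ae_i+\tau_{A^c}e_j$. Hence $P$ equals this convex hull, and $\tau_A\deg\Sigma_A+\tau_{A^c}\deg\Sigma_{A^c}=n$. By Proposition \ref{bly} both degrees are at least $k$. So both equal $k$, and $\tau_A=\tau_{A^c}=1$.
\end{proof}

\begin{rem}\label{compare}
Let $P$ be any Delzant polytope other than a simplex. The bound \eqref{LSbound} is obtained in \cite{LS} from an integral Delzant polytope $P'\subset kP$ of the same combinatorial type as $P$. By Lemma \ref{classes}(b), $P'$ contains a translate of $\{0,m\}+\{0,m'\}$ for some non-zero $m,m'\in\bZ^n$. Hence $2h(P)\le\|m\|_P+\|m'\|_P\le2nk$, which is strictly less than the right hand side of \eqref{LSbound}.
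\end{rem}

\subsection{The equality cases}

\begin{proof}[Proof of Theorem \ref{gap}]
The inequality is Proposition \ref{gapprop}, and the product of two copies of $(\bcp^k,\omega_{FS})$ has $\lambda_1=2k+2$. Conversely, assume that $\lambda_1(g)=n+2$. By Proposition \ref{gapprop} and its proof, $M=\bcp^k\times\bcp^k$ with the product class, and equality holds in Proposition \ref{bly} for both projections.

After composing the projections with projective transformations, we get maps $\Phi_1,\Phi_2$ satisfying \eqref{submersion} with constant $1$. Let $g_0=\Phi_1^*g_{FS}+\Phi_2^*g_{FS}$. At a point of $\mathring M$, take a $g_0$-unitary coframe pulled back from the two factors. Its Gram matrix with respect to $g$ has all diagonal entries equal to $1$. By Hadamard's inequality its determinant is at most $1$, with equality only for the identity matrix. Thus $dv_g\ge dv_{g_0}$, with equality only where $g=g_0$. The two metrics have the same total volume, so $g=g_0$.
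\end{proof}

\begin{proof}[Proof of Theorem \ref{hirz}]
For $m=(1,0)$ we have $\|m\|_P=2(b-a)/|P|=4/(p+q)$. So $\Lambda(P)\le8/(p+q)$ by Theorem \ref{main}, and Proposition \ref{hirzlower} gives $\Lt(P)=\Lambda(P)=8/(p+q)$.

Suppose that a smooth K\"ahler metric $g$, with K\"ahler form $\omega_g$, attains this value. Then equality holds in Proposition \ref{bly} for $Q=\{0,m\}$, and $\Phi$ is the ruling $\mathbb F_k\to\bcp^1$. By \eqref{submersion}, the differential $d\Phi$ has squared operator norm $2/(p+q)$. Hence
$$
\Phi^*\omega_{FS}\le\frac2{p+q}\,\omega_g
$$
on $\mathring M$, and by continuity on $M$. Integrating over the section of area $2\pi p$ gives $p+q\le2p$, which contradicts $p<q$.
\end{proof}

\end{document}
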